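\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Corners and eventual regularity for droplets]{Corner Formation and Eventual Regularity for Quasi-Static Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contact line of a quasi-static liquid drop, which moves with a speed determined by the contact angle. We show that smooth convex drops can form corners in finite time, in every dimension $d\ge2$, even when they start arbitrarily close to equilibrium in the Lipschitz norm. Near equilibrium these singularities are transient: a drop that is close to the equilibrium ball in the Hausdorff sense becomes $C^{1,\alpha}$ after a short time and converges exponentially to a ball. In particular, the exponential convergence of the star-shaped solutions of Feldman and Kim holds without any regularity hypothesis.
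\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge 2$, and let $F:[0,\infty)\to\R$ be smooth and strictly increasing, with $F(0)=-1$, $F(1)=0$ and $\kappa:=F'(1)>0$. We consider the height $u=u(x,t)\ge0$ of a liquid drop in the quasi-static model
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta u&=\lambda(t) &&\text{in }\{u>0\},\\
u_t&=F(|\nabla u|)\,|\nabla u| &&\text{on }\partial\{u>0\},\\
\textstyle\int u(x,t)\,dx&=\textstyle\int u_*\,dx, && u_*(x):=\tfrac12(1-|x|^2)^+.
\end{aligned}\right.
\end{equation}
The set $\Omega(t):=\{u(\cdot,t)>0\}$ is the wetted region, and its boundary $\Gamma(t)$ is the \emph{contact line}. The second equation says that $\Gamma(t)$ has outer normal velocity
\[
V=F(|\nabla u|),
\]
so it advances where the contact angle $|\nabla u|$ exceeds $1$ and recedes where the angle is below $1$. The multiplier $\lambda(t)>0$ keeps the volume fixed. The values of the volume and of $F(0)$ are normalizations, and the translates of $u_*$ are equilibria.

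The model goes back to Greenspan \cite{Gr}. Common laws are $F(s)=s^3-1$ and $F(s)=s^2-1$. The latter gives the gradient flow of $\int|\nabla u|^2+|\{u>0\}|$. Weak solutions were constructed in \cite{GK,GrK}. Smooth solutions exist for a short time \cite{EG}, and circular drops are stable under smooth perturbations \cite{Gu}. Feldman and Kim \cite{FK} found a class of star-shaped drops that exist for all time, never change topology, and approach a ball modulo translations. An exponential rate was obtained by Feldman \cite{Fe}, under the hypothesis that the contact line stays regular.

This leaves two questions. Does a smooth star-shaped drop stay smooth? If not, is it at least regular for large times? Corners on receding contact lines are seen in experiments \cite{PFL}, and computations suggest that they occur in \eqref{P} (see \cite{Gl,GK}). Convexity is known to be lost in general \cite{CW}. We are not aware of an earlier proof that corners form, or of a regularity theorem for weak solutions of \eqref{P}. We answer both questions.

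\medskip
\noindent{\bf Main theorem:} {\it A drop that is close to having a conical tip develops a corner in finite time, and its contact angle vanishes there. This happens for smooth convex drops arbitrarily near equilibrium. On the other hand, every drop near equilibrium has a $C^{1,\alpha}$ contact line after a short time, and converges exponentially to a ball.}
\medskip

The first statement has no counterpart in the Hele-Shaw problem $V=|\nabla u|$. There, acute corners can persist for a while \cite{KLV}, but Lipschitz fronts with small constant become smooth at once \cite{CJK}. That flow can also be integrated in time to an obstacle problem (see \cite{CKM} for recent results), which is not possible for \eqref{P}. Around a planar front of slope $a$, our problem linearizes to $\partial_t+aF'(a)(-\Delta)^{1/2}$, and the Lipschitz norm of the front is invariant under scaling. Smallness in this norm does not prevent singularities, because it does not keep $a$ away from zero. This degeneracy is excluded in the theory of Abedin and Schwab \cite{AS} for general velocity laws, which assumes a uniform $C^{1,\mathrm{Dini}}$ bound.

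\medskip
$\circ$ {\it The mechanism and the ingredients:}
\smallskip

Our iteration over scales has a parallel in the work of Kim and Zhang \cite{KZ} on Hele-Shaw flow with source and drift, which builds on the method of Caffarelli \cite{CS}. They carry a geometric property, known only down to a small scale, to all smaller scales. At each step the growth rate $r^\beta$ of superharmonic functions in cones is played against the other terms of the equation, and the losses in the cone angle are summable. In their setting a lower bound $u\gtrsim r^\beta$ with $\beta<2$ lets the pressure dominate the source and the drift, and the front is regularized.

Here this competition runs in the opposite direction. In a wedge one has an upper bound $u\lesssim r^\beta$ with $1<\beta<2$. The source is again harmless since $\beta<2$, but now $\beta>1$ makes the contact angle negligible against the constant $F(0)$. Near the tip the contact line therefore follows the eikonal law $V=-1$, which sharpens the tip. This gives a wedge at the next scale, and a smaller error there. The location of the corner is not known in advance. So in place of the streamlines of \cite{KZ} we follow a backward characteristic, an idea from conservation laws \cite{Da}, and show that its changes of direction are summable.

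The regularity statement is proved by improvement of flatness, in the form given by De Silva \cite{DS}. Related arguments for the Hele-Shaw and Stefan problems are in \cite{CG,DFS}. The main difficulty is that the interior equation gives no compactness in time. We use planar fronts with time-dependent slopes, as in \cite{DFS}, and an alternative on time averages, as in \cite{Si}. The non-compact part of the linearization is then subtracted after an integration in time.

\subsection{Statement of results and outline}

Write $x=(x',x_d)$, and let $\angle(p,p')$ be the angle between two vectors. For $\gamma\in(0,\frac\pi2)$ put
\[
\ell(x):=x_d\cos\gamma+|x'|\sin\gamma=\max\{n\cdot x:\ |n|=1,\ \angle(n,e_d)=\gamma\}.
\]
The set $\{\ell<0\}$ is a convex cone, close to a half-space when $\gamma$ is small. Viscosity solutions are defined in Section \ref{S2}, and include classical ones.

\begin{thm}\label{TA}
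Let $\gamma,\theta_0\in(0,\frac\pi2)$ and $0<r_0\le1\le R_0$. There are $t_*,\delta,\mu>0$, depending only on these numbers, $d$ and $F$, with the following property. Let $0<T\le t_*$ and $0\le\eps\le\delta T$, and let $u$ be a viscosity solution of \eqref{P} on $[0,T]$ with
\begin{equation}\label{init}
\{\ell<-\eps\}\cap B_{r_0}\subset\Omega(0)\subset\{\ell<\eps\}\cap B_{R_0}.
\end{equation}
\begin{itemize}
\item[(i)] For some $t\in[0,T]$, $\Omega(t)$ is not a $C^1$ domain.
\item[(ii)] Suppose also that for all $t\in[0,T]$ and $x,y\in B_{r_0}$,
\begin{equation}\label{cone}
x\in\Omega(t),\quad\angle(x-y,e_d)\le\theta_0\quad\Longrightarrow\quad y\in\Omega(t).
\end{equation}
Then $\Omega(T)$ has a corner with zero contact angle. That is, there are $z\in\Gamma(T)$, a unit vector $\xi$ with $\angle(\xi,e_d)\ge\gamma/2$, and $C>0$ such that for all $x\in\Omega(T)$,
\[
(x-z)\cdot e_d\le0,\qquad (x-z)\cdot\xi\le C|x-z|^{1+\mu},\qquad u(x,T)\le C|x-z|^{1+\mu}.
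\]
\end{itemize}
\end{thm}

No symmetry is assumed, and \eqref{init} allows smooth data when $\eps>0$. Part (ii) applies at every time in $[\eps/\delta,t_*]$, so the corner lasts for a time that does not shrink with $\eps$.

\begin{thm}\label{TB}
Let $\alpha\in(0,1)$. There are $\delta_0,c,C>0$, depending only on $\alpha,d,F$, with the following property. Let $u$ be a viscosity solution of \eqref{P} on $[0,\infty)$ with
\begin{equation}\label{ann}
B_{1-\delta}\subset\Omega(0)\subset B_{1+\delta},\qquad 0<\delta\le\delta_0 .
\end{equation}
Then for $t\ge\sqrt\delta$ the contact line is $C^{1,\alpha}$ in space and $C^1$ in time, and \eqref{P} holds classically. Moreover there is $x_\infty\in B_{C\delta}$ such that for $t\ge1$,
\[
\Gamma(t)=\{x_\infty+(1+h(\theta,t))\theta:\ \theta\in\bbS^{d-1}\},\qquad \|h(\cdot,t)\|_{C^{1,\alpha}}\le C\delta e^{-ct}.
\]
\end{thm}

Both theorems are statements about a given solution. We prove no existence result, and rely on \cite{FK} for the following application. A bounded domain $\Omega$ has \emph{$\rho$-reflection} if $\overline{B_\rho}\subset\Omega$ and, for every half-space $H\supset B_\rho$, the mirror image of $\Omega\setminus H$ in $\partial H$ lies in $\Omega$. For such data with $\rho$ small, \cite{FK} provides a global solution (see Theorem \ref{FK}).

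\begin{maincor}\label{TC}
Let $F(s)=s^2-1$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] Each solution given by Theorem \ref{FK} is classical after a finite time, and converges exponentially in $C^{1,\alpha}$ to a single ball.
\item[(ii)] For each $\iota>0$ there are $0<t_1<t_2<\iota$ and a smooth, uniformly convex $\Omega_0$, which is $\iota$-close to a unit ball in the Lipschitz norm, with the following property. The solution given by Theorem \ref{FK} has a corner at every $t\in[t_1,t_2]$ and is classical for $t\ge\iota$. No classical solution starting from $\Omega_0$ exists on $[0,t_1]$.
\end{itemize}
\end{maincor}

Section \ref{S2} contains the notion of solution and a growth estimate in wedges. Section \ref{S3} bounds the speed of a receding contact line from both sides. Theorem \ref{TA} is proved in Section \ref{S4}. Section \ref{S5} gives the improvement of flatness, and Section \ref{S6} proves Theorem \ref{TB} and Corollary \ref{TC}.

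\section{Preliminaries}\label{S2}

We write $\Omega_u:=\{(x,t):u(x,t)>0\}$, and $\Gamma_u$ for the set of $(x,t)$ with $x\in\Gamma(t)$.

\subsection{Viscosity solutions and barriers}

\begin{definition}\label{def}
Let $\lambda>0$ be continuous. A continuous function $u\ge0$ in a space-time cylinder is a \emph{local solution} if the following hold.
\begin{itemize}
\item[(a)] For each $t$, $-\Delta u(\cdot,t)=\lambda(t)$ in $\Omega(t)$, and the slice of $\overline{\Omega_u}$ at time $t$ is $\overline{\Omega(t)}$.
\item[(b)] Let $(x_0,t_0)\in\Gamma_u$ lie after the initial time, and let $\phi\in C^{2,1}_{x,t}$ satisfy $\phi=0$ and $\nabla\phi\ne0$ at this point. If $u\le\phi$ on $\overline{\Omega_u}\cap\{t\le t_0\}$ near $(x_0,t_0)$, then $\phi_t\le F(|\nabla\phi|)|\nabla\phi|$ at $(x_0,t_0)$. If $u\ge\phi$ on $\{t\le t_0\}$ near $(x_0,t_0)$, then the reverse inequality holds.
\end{itemize}
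A \emph{viscosity solution} of \eqref{P} is a local solution in all of $\R^d$ that has the prescribed volume, and whose support is bounded on bounded time intervals.
\end{definition}

The usual definition \cite{GK,FK} asks for (b) only when $\Delta\phi+\lambda$ has a suitable sign. It implies ours, since $\phi$ can be replaced by $(1\pm\iota)\phi\mp N\phi^2$ with $\iota$ small and $N$ large. For viscosity solutions, the second part of (a) says that $\overline{\Omega(t)}$ is continuous in the Hausdorff distance. This is automatic when the sets $\Omega(t)$ are uniformly star-shaped with respect to a ball, because $u$ is continuous and $u\ge\lambda r^2/(2d)$ at the center of any inscribed ball of radius $r$. Local solutions are preserved by the scaling $u(rx,rt)/r$, which multiplies $\lambda$ by $r$.

A \emph{barrier} is a product $\phi=AY$ of continuous functions with $A>0$. We require that, near $\{Y\ge0\}$, the function $Y$ is $C^{2,1}_{x,t}$ and $A$ is $C^2$ in $x$, and that $\nabla Y\neq0$ on $\{Y=0\}$. On $\{Y=0\}$ we set
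\[
\cE[\phi]:=\frac{Y_t}{|\nabla Y|}-F(A|\nabla Y|).
\]
Although $A$ is only continuous in time, (b) applies to barriers: replace $A$ by $A(x_0,t_0)\pm\iota$ and let $\iota\to0$. Thus $\cE\le0$ at a contact from above on $\Gamma_u$, and $\cE\ge0$ at a contact from below.

\begin{lemma}\label{comp}
Let $G$ be a bounded, relatively open subset of $\R^d\times[t_1,t_2]$ with relative boundary $\partial G$. Let $u$ be a local solution and $\phi=AY$ a barrier, both defined on $\overline G$.
\begin{itemize}
\item[(i)] Suppose that $-\Delta\phi\ge\lambda$ in $G\cap\{Y>0\}$ and $\cE[\phi]>0$ on $G\cap\{Y=0\}\cap\Gamma_u$. Suppose that $Y>0$ on $\overline{\Omega_u}\cap\overline G$ at time $t_1$, and $u<\phi$ on $\overline{\Omega_u}\cap\partial G$. Then $Y>0$ and $u\le\phi$ on $\overline{\Omega_u}\cap\overline G$.
\item[(ii)] Suppose that $-\Delta\phi\le\lambda$ in $G\cap\{Y>0\}$ and $\cE[\phi]<0$ on $G\cap\{Y=0\}\cap\Gamma_u$. Suppose that $u>0$ on $\{Y\ge0\}\cap\overline G$ at time $t_1$, and $u>\phi$ on $\{Y\ge0\}\cap\partial G$. Then $u>0$ and $u\ge\phi$ on $\{Y\ge0\}\cap\overline G$.
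\end{itemize}
\end{lemma}

\begin{proof}
(i) As long as $Y>0$ on $\overline{\Omega_u}\cap\overline G$, the elliptic maximum principle gives $u\le\phi^+$. Suppose that $Y\le0$ at a point of this set, for the first time at $t_0>t_1$. The point is not on $\partial G$. By continuity $u\le\phi^+$ in $G$ at time $t_0$ as well. By (a), the point lies on $\Gamma_u\cap\{Y=0\}$. Hence $\cE\le0$ there, a contradiction. For (ii), argue in the same way at the first time that $u$ vanishes somewhere on $\{Y\ge0\}$.
\end{proof}

\subsection{Superharmonic functions in wedges}

As in \cite[Section 4]{KZ}, a bounded source does not affect growth rates below $2$. We need only an upper bound, which follows from an explicit barrier.

\begin{lemma}\label{wedge}
For $\gamma\in(0,\frac\pi2)$ there are $\beta\in(1,2)$ and $C$, depending on $\gamma$ and $d$, with the following property. Let $n_1,n_2$ be unit vectors with $\frac\gamma2\le\angle(n_1,n_2)\le\frac{3\pi}4$, and let $\sigma,M\ge0$. Let $v\ge0$ be continuous in $\overline{B_r}$. If $-\Delta v\le M$, $x\cdot n_1\le\sigma$ and $x\cdot n_2\le\sigma$ in $\{v>0\}$, then
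\[
v(x)\le C\Big(\sup_{B_r}v+Mr^2\Big)\Big(\frac{|x|+\sigma}r\Big)^\beta\quad\text{in }B_r.
\]
\end{lemma}

\begin{proof}
We may assume that $r=1$, $\sup v+M=1$ and $\sigma\le\frac1{12}$. The edge of the wedge $\{x\cdot n_1\le\sigma,\ x\cdot n_2\le\sigma\}$ meets the plane spanned by $n_1,n_2$ at a point $x_*$ with $|x_*|\le3\sigma$. Take polar coordinates $(\varrho,\vartheta)$ about $x_*$ in this plane, such that the wedge lies in $\{|\vartheta|\le\frac\pi2-\frac\gamma4\}$. Let $x''$ be the component of $x$ orthogonal to the plane.

Fix $1<\beta<\beta_1<\pi/(\pi-\gamma/2)$ and put $\psi:=\varrho^\beta\cos(\beta_1\vartheta)$. In the part of the wedge inside $B_1$,
\[
\psi\ge c\varrho^\beta,\qquad -\Delta\psi=(\beta_1^2-\beta^2)\varrho^{\beta-2}\cos(\beta_1\vartheta)\ge c.
\]
For $C$ large, the function $C\psi+4|x''|^2$ therefore has Laplacian at most $-1$ there, and is at least $1$ on $\partial B_1$. The maximum principle in $\{v>0\}$ gives $v\le C\psi+4|x''|^2\le C'(|x|+\sigma)^\beta$.
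\end{proof}

\section{Receding speed and backward characteristics}\label{S3}

In this section $u$ is a viscosity solution of \eqref{P}. The contact line never recedes faster than with speed $1$.

\begin{lemma}\label{erode}
If $B_\rho(y)\subset\Omega(t)$, then $B_{\rho-s}(y)\subset\Omega(t+s)$ for $0\le s<\rho$.
\end{lemma}

\begin{proof}
For $\rho'<\rho$, use Lemma \ref{comp}(ii) with $Y=(\rho'-s)^2-|x-y|^2$ and a constant $A\le\min\lambda/(2d)$. Here $\cE=-1-F(A|\nabla Y|)<0$.
\end{proof}

Consequently each dry point can be traced back through dry points. The trace is almost straight when its speed is almost maximal.

\begin{lemma}\label{back}
Let $z\notin\Omega(T)$, $q\in(0,1)$ and $\tau_k:=q^kT$ for $k\ge0$. There are points $z_k\notin\Omega(T-\tau_k)$ such that the vectors $\xi_k:=(z_k-z)/\tau_k$ satisfy
\begin{equation}\label{turn}
|\xi_k|\le1,\qquad |\xi_{k+1}-\xi_k|^2\le q^{-1}(1-|\xi_k|^2).
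\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{erode}, if $y\notin\Omega(t)$ and $0\le s\le t$, then $\overline{B_s(y)}$ contains a point outside $\Omega(t-s)$. Starting from $z$, apply this to go back to time $T-\tau_n$, then to $T-\tau_{n-1}$, and so on. Let $n\to\infty$ along a diagonal subsequence. Since the sets $\Omega(t)$ are open, we obtain $z_k\notin\Omega(T-\tau_k)$ with $|z_k-z|\le\tau_k$ and $|z_k-z_{k+1}|\le\tau_k-\tau_{k+1}$.

Thus $\xi_k=q\xi_{k+1}+(1-q)\zeta$ with $|\zeta|\le1$. It follows that $|\xi_k|^2\le1-q(1-q)|\xi_{k+1}-\zeta|^2$. Since $\xi_{k+1}-\xi_k=(1-q)(\xi_{k+1}-\zeta)$, this gives \eqref{turn}.
\end{proof}

Where $u$ is small, the maximal speed is almost attained.

\begin{lemma}\label{dry}
There is $C=C(d,F)$ such that the following holds for small $\eta>0$. Suppose that $\lambda\le1/\tau$ and $u\le\eta^2\tau$ in $B_{2\tau}(y)\times[t,t+\tau]$, and that $\overline{B_{\eta\tau}(y)}\cap\overline{\Omega(t)}=\emptyset$. Then
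\[
\dist(y,\Omega(t+s))\ge(1-C\eta)s\quad\text{for }0\le s\le\tau.
\]
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$, $t=0$ and $y=0$. Let
\[
Y:=|x|-\eta-(1-C\eta)s,\qquad \phi:=\eta^2e^d(1-e^{-dY/\eta}),\qquad G:=\{Y<\eta,\ 0\le s\le1\}.
\]
In $G\cap\{Y>0\}$ we have $|x|\ge\eta$, so $-\Delta\phi\ge de^de^{-dY/\eta}\ge1\ge\lambda$. On $\{Y=\eta\}$ we have $\phi>\eta^2\ge u$. On $\{Y=0\}$ we have $\cE=-1+C\eta-F(de^d\eta)$, which is positive if $C$ is large. Now apply Lemma \ref{comp}(i).
\end{proof}

\begin{corollary}\label{dry2}
Assume \eqref{cone} at time $t$. Let $y\in B_{r_0/2}\setminus\Omega(t)$ and $\tau\le r_0/8$, and let $\eta$ be small depending on $d,F,\theta_0$. If $\lambda\le1/\tau$ and $u\le\eta^2\tau$ in $B_{3\tau}(y)\times[t,t+\tau]$, then
\[
\dist(y,\Omega(t+s))\ge s-C\eta\tau\quad\text{for }0\le s\le\tau,\qquad C=C(d,F,\theta_0).
\]
\end{corollary}

\begin{proof}
By \eqref{cone}, the closed ball of radius $\eta\tau$ about $y+(2\eta\tau/\sin\theta_0)e_d$ does not meet $\overline{\Omega(t)}$. Apply Lemma \ref{dry} to this ball.
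\end{proof}

\section{Almost conical contact lines develop corners}\label{S4}

Let $u$ be as in Theorem \ref{TA}. In this section $C$ depends only on $d,F,\gamma,\theta_0,r_0,R_0$, and $\beta$ is given by Lemma \ref{wedge}. We will first fix a small ratio $q\le\frac14$, and then take $\delta$ and $t_*$ small depending on $q$. The constants $C$ do not depend on $q$. Put
\[
\tau_k:=q^kT,\qquad \eta_k:=2^{-k}T^{(\beta-1)/4}.
\]

\subsection{Estimates at the first scale}

By \eqref{init} and Lemma \ref{erode},
\begin{equation}\label{inner}
\{\ell<-\eps-t\}\cap B_{r_0/2}\subset\Omega(t)\quad\text{for }t\in[0,T].
\end{equation}
So $\Omega(t)$ contains a ball of fixed size, and the volume constraint gives $\lambda\le M$ for a constant $M$.

Next suppose that $\overline{\Omega(0)}\subset\{n\cdot x<b\}$, where $|n|=1$ and $0<b\le2R_0$. Let $Y:=b+Kt-n\cdot x$ with $K:=|F(6MR_0)|+1$, and assume $Kt_*\le R_0/2$. The barrier $MY(6R_0-Y)$ satisfies the conditions of Lemma \ref{comp}(i) in $B_{2R_0}$, as long as $\overline{\Omega(t)}$ stays in this ball. Letting $b\downarrow R_0$ with $n$ arbitrary shows that it does stay there, and that $u\le C$. Letting $b\downarrow\eps$ with $\angle(n,e_d)=\gamma$ gives
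\begin{equation}\label{outer}
\Omega(t)\subset\{\ell\le\eps+Kt\}.
\end{equation}
Lemma \ref{wedge}, with $r=1$, $n_1=e_d$ and $\angle(n_2,e_d)=\gamma$, now yields
\begin{equation}\label{small}
u\le C(|x|+T)^\beta\quad\text{in }B_1\times[0,T].
\end{equation}

Let $m(t):=\max\{x_d:x\in\overline{\Omega(t)}\}$. This is a continuous function of $t$. We call a point where the maximum is attained a \emph{top point}. By \eqref{inner}, $m(t)\ge-(\eps+t)/\cos\gamma$. Together with \eqref{outer}, this shows that all top points lie in $B_{CT}$. Fix a top point $z\in\Gamma(T)$ at time $T$.

\begin{lemma}\label{tip}
We have $\ell(z)\le\eps-(1-C\eta_0)T$.
\end{lemma}

\begin{proof}
Choose a unit vector $n$ with $\angle(n,e_d)=\gamma$ and $n\cdot z=\ell(z)$. Let $y:=z+(\eps+2\eta_0T-\ell(z))^+n$. By \eqref{init}, $\overline{B_{\eta_0T}(y)}$ does not meet $\overline{\Omega(0)}$. Since $|y|\le CT$, \eqref{small} gives $u\le CT^\beta\le\eta_0^2T$ in $B_{2T}(y)\times[0,T]$. So Lemma \ref{dry} gives $|y-z|\ge(1-C\eta_0)T$, which is the claim.
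\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}(i)]
Suppose that $\Omega(t)$ is $C^1$ for all $t\in[0,T]$. At a top point $y$ of $\Omega(t)$ the outer normal is $e_d$. So for each $\iota>0$ and all small $s>0$, the ball of radius $(1+\iota)s$ about $y-(1+2\iota)se_d$ lies in $\Omega(t)$. By Lemma \ref{erode} its center lies in $\Omega(t+s)$. Hence the lower right Dini derivative of $m$ is at least $-1$ on $[0,T)$, and
\[
m(T)\ge m(0)-T\ge-\eps/\cos\gamma-T.
\]
But $m(T)\cos\gamma\le\ell(z)$. Lemma \ref{tip} then gives $1-\cos\gamma\le C\eta_0+2\delta$, which is false for small $\delta$ and $t_*$.
\end{proof}

\subsection{The iteration}

We now assume \eqref{cone}. If $y$ is a top point at time $T-\sigma$, then $\Omega(T-\sigma)$ contains the balls $B_{s\sin\theta_0}(y-se_d)$ for $0<s\le r_0/4$. By Lemma \ref{erode}, $m(T-\sigma)\le m(T)+\sigma/\sin\theta_0$. In other words,
\begin{equation}\label{face1}
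(x-z)\cdot e_d\le\sigma/\sin\theta_0\quad\text{for }x\in\Omega(T-\sigma),\ 0\le\sigma\le T.
\end{equation}
This is one face of the wedge. The other comes from the points $z_k$ and vectors $\xi_k$ that Lemma \ref{back} attaches to $z$.

Since $z_0\in B_{CT}\setminus\Omega(0)$, we have $\ell(z_0)\ge-\eps$. The function $\ell$ is sublinear, so Lemma \ref{tip} gives
\[
\ell(\xi_0)\ge\frac{\ell(z_0)-\ell(z)}T\ge1-C\eta_0-2\delta .
\]
As $|\xi_0|\le1$, there is a unit vector $n$ with
\begin{equation}\label{xi0}
\angle(n,e_d)=\gamma,\qquad |\xi_0-n|^2\le C\eta_0+4\delta.
\end{equation}

\begin{proposition}\label{iter}
For every $k\ge0$,
\begin{equation}\label{Hk}
u\le\eta_k^2\tau_k\quad\text{in }B_{4\tau_k}(z)\times[T-\tau_k,T].
\end{equation}
\end{proposition}

\begin{proof}
For $k=0,1$ this follows from \eqref{small} if $t_*$ is small depending on $q$. We may also assume that $M\tau_k\le\eta_k^2$ for all $k$. Suppose that \eqref{Hk} holds for all indices up to $k+1$. We prove it for $k+2$.

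\smallskip
1. For $j\le k$, apply Corollary \ref{dry2} at the point $z_j$ and the time $T-\tau_j$. It gives
\begin{equation}\label{ball}
\dist(z_j,\Omega(T-\sigma))\ge\tau_j-\sigma-C\eta_j\tau_j\quad\text{for }0\le\sigma\le\tau_j.
\end{equation}
Take $\sigma=0$. Since $z\in\overline{\Omega(T)}$, we get $|\xi_j|\ge1-C\eta_j$. Then \eqref{turn} yields
\begin{equation}\label{sum}
|\xi_{j+1}-\xi_j|\le C(\eta_j/q)^{1/2}.
\end{equation}
These increments have sum at most $C(\eta_0/q)^{1/2}$. By \eqref{xi0}, if $\delta$ and $t_*$ are small, then $|\xi_k|\ge\frac12$ and
\begin{equation}\label{angle}
\tfrac\gamma2\le\angle(\xi_k,e_d)\le\tfrac{3\gamma}2 .
\end{equation}

2. Let $x\in\Omega(T-\sigma)$ with $\sigma\le\tau_k/2$. Square the inequality $|x-z-\tau_k\xi_k|\ge\tau_k-\sigma-C\eta_k\tau_k$ from \eqref{ball}, and use $|\xi_k|\le1$. This gives
\begin{equation}\label{face2}
(x-z)\cdot\xi_k\le\frac{|x-z|^2}{2\tau_k}+\sigma+C\eta_k\tau_k .
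\end{equation}
Take $t_*$ so small that $C\eta_0\le q^2$. If $|x-z|\le4\tau_{k+1}$ and $\sigma\le\tau_{k+2}$, then the right side of \eqref{face2} is at most $10\tau_{k+2}$.

\smallskip
3. Fix $\sigma\le\tau_{k+2}$. By \eqref{face1}, \eqref{angle} and Step 2, Lemma \ref{wedge} applies to $u(\cdot,T-\sigma)$ in $B_{4\tau_{k+1}}(z)$. The normals are $e_d$ and $\xi_k/|\xi_k|$, and the offset is $C\tau_{k+2}$. In $B_{4\tau_{k+2}}(z)$ we obtain
\[
u(\cdot,T-\sigma)\le Cq^\beta\big(\eta_{k+1}^2\tau_{k+1}+M\tau_{k+1}^2\big)\le Cq^{\beta-1}\eta_{k+1}^2\tau_{k+2}.
\]
Since $\beta>1$, we can fix $q$ so that $Cq^{\beta-1}\le\frac14$. This gives \eqref{Hk} for $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}(ii)]
Now \eqref{sum}, \eqref{angle} and \eqref{face2} hold for all indices. So $\xi_k$ converges to a unit vector $\xi$ with $\angle(\xi,e_d)\ge\gamma/2$, and $|\xi-\xi_k|\le C_q2^{-k/2}$. Given $x\in\Omega(T)$ with $|x-z|\le T$, choose $k$ such that
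\[
2^{-(k+1)/2}\tau_{k+1}<|x-z|\le2^{-k/2}\tau_k .
\]
Then \eqref{face2} with $\sigma=0$ gives $(x-z)\cdot\xi\le C_q2^{-k/2}|x-z|$. Here $2^{-k/2}\le C_q(|x-z|/T)^\mu$ for some $\mu=\mu(q)>0$. The bound on $u(x,T)$ follows from \eqref{Hk}, after decreasing $\mu$ if necessary. For $|x-z|>T$ both bounds hold after enlarging the constant. Finally, $(x-z)\cdot e_d\le0$ because $z$ is a top point.
\end{proof}

\section{Flat contact lines are $C^{1,\alpha}$}\label{S5}

In this section $u$ is a local solution, and constants depend only on $d$ and $F$ unless stated otherwise. We write $Q_r:=B_r\times[-r,0]$, and $B_r'$ for balls in $\R^{d-1}$.

\begin{definition}
We call $u$ \emph{$\eps$-flat} in $Q_r$, with direction $e\in\bbS^{d-1}$ and slope $a\in C([-r,0])$, if
\[
a(t)\big(x\cdot e+b(t)-\eps r\big)^+\le u\le a(t)\big(x\cdot e+b(t)+\eps r\big)^+\quad\text{in }Q_r,\qquad b(t):=\int_0^tF(a(s))\,ds.
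\]
\end{definition}

When $e=e_d$ and $b'=F(a)$, we study $u$ through the function $w$ on $\overline{\Omega_u}$ defined by
\begin{equation}\label{w}
u=a(t)\big(x_d+b(t)+\eps w\big).
\end{equation}
Our barriers will have the form
\begin{equation}\label{bar}
\phi=a(1+\eps k)Y=a(x_d+b+\eps\psi),\qquad Y:=x_d+b+\eps g(x',t),\quad\psi:=g+kY,
\end{equation}
where $k(x,t)$ need only be continuous in time. On $\{Y=0\}$, Taylor's formula gives
\begin{equation}\label{lin}
\cE[\phi]=\eps\big(g_t-\kappa k+O(\eps+\|a-1\|_\infty)\big).
\end{equation}
The constant in the error term depends on bounds for $k$, $g_t$ and $\nabla g$.

\subsection{A Harnack inequality}

\begin{lemma}\label{har}
There are $\bar\eta,c_0,\rho_0\in(0,\frac12)$ with the following property. Suppose that $b'=F(a)$, that $\eps,|b(0)|,\|a-1\|_\infty\le\bar\eta$, that $\lambda\le\bar\eta\eps$, and that
\[
a(x_d+b)^+\le u\le a(x_d+b+\eps)^+\quad\text{in }Q_1.
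\]
Then either $u\ge a(x_d+b+c_0\eps)^+$ in $Q_{\rho_0}$, or $u\le a(x_d+b+(1-c_0)\eps)^+$ in $Q_{\rho_0}$.
\end{lemma}

\begin{proof}
We have $|b|\le C\bar\eta$, $0\le w\le1$, and $|\Delta w|\le2\bar\eta$ in $\Omega_u$. Put
\[
l:=\frac1{8d},\qquad N:=\frac4l,\qquad s_0:=\frac1{512(\kappa N+1)},\qquad \omega(t):=w(le_d,t).
\]
Suppose first that $\int_{-2s_0}^{-s_0}\omega\,dt\ge s_0/2$. By the interior Harnack inequality there is $c_1\in(0,1)$ with
\begin{equation}\label{top}
w\ge c_1\omega(t)-C\bar\eta\quad\text{on }\{|x'|\le\tfrac12,\ x_d=l\}.
\end{equation}
Let $\nu:=2s_0\kappa c_1$, and define $p(t)$ on $[-2s_0,0]$ by
\[
p(-2s_0)=-\frac\nu{256},\qquad p'=\frac{\kappa c_1}{16}\,\omega-(\kappa N+1)\nu .
\]
Then $p\le\nu/16$ on $[-2s_0,0]$, and $p\ge\nu/128$ on $[-s_0,0]$. We use \eqref{bar} with
\[
g:=p(t)-\nu|x'|^2,\qquad k:=c_1\omega(t)\big(\tfrac18-|x'|^2+dY^2\big)-N\nu(1-Y)
\]
in $G:=\{|x'|<\frac12,\ -\frac14<x_d<l\}\times[-2s_0,0]$. For small $\bar\eta$, the conditions of Lemma \ref{comp}(ii) hold.
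\begin{itemize}
\item In $\{Y>0\}$ we have $\Delta\psi\ge2N\nu-2(d-1)\nu-C\eps\ge\nu$.
\item At $t=-2s_0$ we have $g<0$, so $u>0$ where $Y\ge0$.
\item On the bottom of $G$ we have $Y<0$. On the side, where $Y\ge0$, we have $g<0$ and $k\le0$, so $u>\phi$.
\item On the top we have $l/2\le Y\le2l$. So $\psi\le\nu/16+c_1\omega-\nu<w$, by \eqref{top}.
\item On $\Gamma_u\cap\{Y=0\}$ we have $x_d+b\le0$, hence $g\ge0$ and $|x'|\le\frac14$. So $g_t\le\kappa k-\nu$, and $\cE<0$ by \eqref{lin}.
\end{itemize}
Therefore $u\ge\phi$ in $G$. If $\rho_0$ and $\bar\eta$ are small, then in $Q_{\rho_0}$ we have $g\ge\nu/256$, and $\psi\ge g-N\nu Y\ge\nu/512$ where $Y\ge0$. This gives the first alternative, with $c_0:=\nu/512$.

If the integral of $\omega$ is less than $s_0/2$, replace $w$ and $\omega$ by $1-w$ and $1-\omega$. Use the barrier $a(1-\eps k)Y$, where now $Y:=x_d+b+\eps-\eps g$. Its Laplacian is at most $-a\eps\nu\le-\lambda$. The same checks and Lemma \ref{comp}(i) give the second alternative.
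\end{proof}

\subsection{Improvement of flatness}

\begin{proposition}\label{imp}
For $\alpha\in(0,1)$ there are $\rho,\eta\in(0,1)$ with the following property. Suppose that $0\in\Gamma(0)$ and $u$ is $\eps$-flat in $Q_1$, with direction $e$ and slope $a$. Suppose that $\eps,\|a-1\|_\infty\le\eta$ and $\lambda\le\eta\eps$. Then $u$ is $\rho^\alpha\eps$-flat in $Q_\rho$, with direction $\tilde e$ and slope $\tilde a$ satisfying $|\tilde e-e|+\|\tilde a-a\|_\infty\le C\eps$.
\end{proposition}

\begin{proof}
The constants $\rho$ and $C$ are fixed in Step 4. If no $\eta$ works, take counterexamples $u_n$ with $e=e_d$ and $\eta_n\to0$. Define $w_n$ by \eqref{w}, so that $|w_n|\le1$. Let $s_n:=\|b_n\|_\infty+2\eps_n\to0$. The free boundaries lie in $\{|x_d|<s_n\}$. Below, $o(1)$ denotes quantities tending to zero uniformly as $n\to\infty$, and we pass to subsequences freely.

\smallskip
1. {\it Compactness on the boundary.} At a point of $\Gamma_{u_n}\cap Q_{3/4}$, apply Lemma \ref{har} successively at the scales $r_j=\rho_0^j/4$. This is possible as long as $r_j\ge2\eps_n/\bar\eta$. It shows that $w_n$ oscillates by at most $C(r+\eps_n)^\sigma$ in the backward cylinder of size $r\le\frac14$ about that point, for some $\sigma>0$. Every vertical line over $B'_{2/3}$ meets the free boundary at each time. By the Arzel\`a--Ascoli argument, there is a H\"older continuous function $h$ with $|h|\le1$ and $h(0,0)=0$ such that
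\begin{equation}\label{trace}
|w_n(x,t)-h(x',t)|\le C|x_d|^\sigma+o(1)\quad\text{on }\overline{\Omega_{u_n}}\cap Q_{2/3}.
\end{equation}

2. {\it The non-compact part.} Let $\chi\in C_c^\infty(B'_{2/3})$, with $0\le\chi\le1$ and $\chi=1$ on $B'_{1/2}$. Let $H(\cdot,t)$ be the Poisson extension of $\chi h(\cdot,t)$ to $\{x_d>0\}$. In the upper half of $B_{1/2}$ consider
\[
v_n:=w_n(x+s_ne_d,t)-H(x,t).
\]
This function is continuous, $|v_n|\le2$, and $\Delta v_n=o(1)$. By \eqref{trace}, $v_n=o(1)$ on $\{x_d=0\}$. So $v_n$ differs by $o(1)$ from the harmonic function in $B_{1/2}$ whose boundary values are the odd extension of those of $v_n$. Write this odd harmonic function as $x_dr_n(x,t)$. In $B_{1/3}$, all $x$-derivatives of $r_n$ are continuous in $(x,t)$ and bounded independently of $n$. Using \eqref{trace} for $|x_d|\le s_n$, we get
\begin{equation}\label{dec}
w_n=H(x',x_d^+,t)+x_dr_n(x,t)+o(1)\quad\text{on }\overline{\Omega_{u_n}}\cap(B_{1/4}\times[-\tfrac12,0]).
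\end{equation}
The functions $r_n$ need not converge. However, the integrals
\[
R_n(x',t):=\kappa\int_0^tr_n(x',0,s)\,ds
\]
converge uniformly, with all $x'$-derivatives, to a function $R$. This function and its $x'$-derivatives are Lipschitz in time.

\smallskip
3. {\it The limit equation.} Let $\Lambda:=(-\Delta_{x'})^{1/2}$. We claim that, in the viscosity sense,
\begin{equation}\label{lim}
\partial_t(h-R)+\kappa\Lambda(\chi h)=0\quad\text{in }B'_{1/4}\times(-\tfrac12,0).
\end{equation}
Let a $C^2$ function $\varphi$ touch $h-R$ from below at $(x_0',t_0)$ in a small cylinder $U$ centered there. Let $\tilde\varphi$ equal $\varphi+R$ in $U$ and $\chi h$ elsewhere, and put $k_0:=-\Lambda\tilde\varphi(x_0',t_0)$. We must show that $\varphi_t(x_0',t_0)\ge\kappa k_0$.

Fix $\iota>0$. The Poisson extension of $\tilde\varphi$ lies below $H$, and its normal derivative is continuous near $(x_0',0,t_0)$. So near this point, $H\ge\varphi+R+(k_0-\iota/4)x_d$ for $x_d\ge0$. Define barriers $\phi_c$ by \eqref{bar}, with
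\[
g:=\varphi+R_n-|x'-x_0'|^2-(t-t_0)^2+c,\qquad k:=k_0-\iota+r_n(x',0,t)+NY,
\]
where $c$ ranges over a bounded interval. Choose $N$, independent of $n$, such that $\Delta\psi\ge1$ for large $n$. By \eqref{dec}, in a small closed box about $(x_0',0,t_0)$ that does not depend on $n$,
\begin{equation}\label{gap}
w_n-\psi\ge|x'-x_0'|^2+(t-t_0)^2+\tfrac\iota2x_d^+-c-o(1)\quad\text{on }\overline{\Omega_{u_n}}.
\end{equation}

Take the largest $c$ such that $u_n\ge\phi_c$ in the box. Evaluating at a free boundary point over $(x_0',t_0)$ shows that $c\le o(1)$. A point where $u_n=\phi_c$ lies in $\overline{\Omega_{u_n}}$, so by \eqref{gap} it tends to the center of the box. It cannot lie in $\Omega_{u_n}$, since $\Delta w_n\le0<\Delta\psi$. It is therefore a free boundary point, and $\cE[\phi_c]\ge0$ there. In \eqref{lin}, the term $\partial_tR_n$ cancels the term $\kappa r_n(x',0,t)$. What remains is $\varphi_t-\kappa(k_0-\iota)\ge-o(1)$. Let $n\to\infty$ and then $\iota\to0$.

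For test functions from above, reverse the signs of the correction terms and take the smallest $c$ such that $u_n\le\phi_c$ on $\overline{\Omega_{u_n}}$ in the box. The same argument applies, because $\Delta w_n=o(1)$.

\smallskip
4. {\it Conclusion.} Let $\tilde\chi\in C_c^\infty(B'_{1/4})$ equal $1$ on $B'_{1/5}$, and put $f:=\chi h-\tilde\chi R$. By \eqref{lim},
\[
f_t+\kappa\Lambda f=-\kappa\Lambda(\tilde\chi R)\quad\text{in }B'_{1/5}\times(-\tfrac12,0).
\]
The right side is continuous, and smooth in $x'$ with universal bounds. Hence all $x'$-derivatives of $f$ and $f_t$ are continuous and universally bounded in $B'_{1/8}\times[-\frac14,0]$. This is the interior estimate for the fractional heat equation. To recall the proof, sup- and inf-convolutions show that $f$ is a distributional solution. After multiplying by a cutoff, one gets an equation in $\R^{d-1}$ whose right side is bounded in $L^2_{x'}$, and smooth in $x'$ where the cutoff equals $1$. Duhamel's formula with the Poisson kernel then gives the bounds.

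In particular, $\nabla_{x'}h$ is Lipschitz in time near the origin, and $H$ is $C^2$ in $x$ up to the boundary there. Put
\[
P:=\nabla_{x'}h(0,0),\qquad A_n(t):=r_n(0,t)-\Lambda(\chi h)(0,t).
\]
These quantities are universally bounded, and $A_n$ is continuous. By \eqref{lim}, $h(0,t)=\kappa\int_0^tA_n\,ds+o(1)$. Since $\partial_{x_d}H=-\Lambda(\chi h)$ on $\{x_d=0\}$, \eqref{dec} gives
\[
\Big|w_n-\kappa\int_0^tA_n\,ds-P\cdot x'-A_n(t)x_d\Big|\le C_1\rho^2+o(1)\quad\text{on }\overline{\Omega_{u_n}}\cap Q_{2\rho}.
\]
Here $C_1$ is universal. Fix $\rho\le\frac1{40}$ with $2C_1\rho^2\le\rho^{1+\alpha}$.

Let $\tilde a:=a_n(1+\eps_nA_n)$, and let $\tilde e$ be the unit vector in the direction of $(\eps_nP,1)$. Then
\[
\tilde b:=\int_0^tF(\tilde a)\,ds=b_n+\eps_n\Big(\kappa\int_0^tA_n\,ds+o(1)\Big).
\]
Since $b_n=o(1)$, for large $n$ we obtain
\[
|u_n/\tilde a-x\cdot\tilde e-\tilde b|\le\rho^{1+\alpha}\eps_n\quad\text{on }\overline{\Omega_{u_n}}\cap Q_{2\rho}.
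\]
A point of $Q_\rho$ where $u_n=0$ lies vertically below, or on, a free boundary point in $Q_{2\rho}$. So $x\cdot\tilde e+\tilde b\le\rho^{1+\alpha}\eps_n$ at such a point. Thus $u_n$ is $\rho^\alpha\eps_n$-flat in $Q_\rho$, a contradiction.
\end{proof}

\begin{corollary}\label{flat}
Let $\alpha\in(0,1)$, and let $\eta$ be as in Proposition \ref{imp}. Suppose that $0\in\Gamma(0)$, that $u$ is $\eps$-flat in $Q_r$ with direction $e$ and slope $a\equiv1$, and that $r\lambda\le\eta\eps$. If $\eps$ is small, there is a unit vector $e_\infty$ with $|e_\infty-e|\le C\eps$ and the following property. For each $s\le r$, $u$ is $C\eps(s/r)^\alpha$-flat in $Q_s$, with direction $e_\infty$ and a slope $a_s$ satisfying $\|a_s-1\|_\infty\le C\eps$. The constants here also depend on $\alpha$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{imp} at the scales $\rho^jr$, with flatness $\rho^{j\alpha}\eps$. The rescaled source is $\rho^jr\lambda\le\eta\rho^{j\alpha}\eps$. The changes of direction and slope are bounded by the terms of a geometric series with sum $C\eps$, so the slopes stay within $\eta$ of $1$.
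\end{proof}

\section{Convergence to equilibrium}\label{S6}

Fix $\alpha\in(0,1)$ and $T\ge2$. Constants $C_T$ may depend on $T$, while constants $C$ do not. Let $u$ satisfy \eqref{ann}, with $\delta$ small depending on $T$.

\begin{lemma}\label{near}
We have $B_{1-s(t)}\subset\Omega(t)\subset B_{1+s(t)}$ for $t\in[0,T+1]$, where $s(t):=2\delta e^{Ct}$. For $t\in[\sqrt\delta,T+1]$ the solution is classical, and $\Gamma(t)=\{(1+h(\theta,t))\theta\}$ with $h\in C^1$ and
\begin{equation}\label{rough}
\|h(\cdot,t)\|_{C^{1,\alpha}}\le C_T\delta^{(1-\alpha)/2}.
\end{equation}
\end{lemma}

\begin{proof}
While the inclusions hold, $u/\lambda$ lies between the torsion functions of the two balls. The volume constraint then gives $|\lambda/d-1|\le C_0s$. Consider
\[
\phi^\pm:=\tfrac12(1\pm C_0s)\big((1\pm s)^2-|x|^2\big).
\]
On their zero sets $|\nabla\phi^\pm|=1+O(s)$, so $\pm\cE[\phi^\pm]=s'-O(s)$. This is positive if the constant in the definition of $s$ is large. By Lemma \ref{comp} the inclusions are strict, so they persist. We also get $(\phi^-)^+\le u\le(\phi^+)^+$.

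Let $r:=\sqrt\delta$, and let $(x_0,t_0)\in\Gamma_u$ with $t_0\ge r$. With $e:=-x_0/|x_0|$, we have $|\phi^\pm-(x-x_0)\cdot e|\le C_T\delta$ in $(x_0,t_0)+Q_r$. So $u$ is $\eps$-flat in this cylinder with slope $1$, where $\eps=C_T\sqrt\delta$. After enlarging $C_T$ we have $r\lambda\le\eta\eps$. Thus Corollary \ref{flat} applies at every point of $\Gamma(t_0)$. It shows that $\Gamma(t_0)$ is a $C^{1,\alpha}$ hypersurface whose inner normal $e_\infty$ is within $C\eps$ of $e$ and has H\"older seminorm at most $C\eps r^{-\alpha}$. Hence $\Gamma(t_0)$ is a radial graph satisfying \eqref{rough}.

By \eqref{rough}, the continuity of $\overline{\Omega(t)}$ and Schauder estimates, $\nabla u$ is continuous in $(x,t)$ up to the contact line. Evaluate the flatness inequalities in $(x_0,t_0)+Q_\varrho$ at the point $x_0+\varrho e_\infty/2$. This shows that the slopes $a_\varrho$ tend uniformly to $|\nabla u(x_0,t_0)|$ as $\varrho\to0$. The same inequalities then show that the contact line has backward normal velocity $F(|\nabla u|)$ at $(x_0,t_0)$. So $h$ has a continuous left derivative in time, and $h\in C^1$.
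\end{proof}

For $h$ small in $C^{1,\alpha}(\bbS^{d-1})$, let $u_h$ be the drop of the prescribed volume whose contact line is $\{(1+h)\theta\}$. By Lemma \ref{near},
\[
h_t=\cN(h):=F\big(|\nabla u_h|((1+h)\theta)\big)\sqrt{1+(1+h)^{-2}|\nabla_\theta h|^2}.
\]
Pulling $u_h$ back to $B_1$ gives an equation in divergence form whose $C^\alpha$ coefficients depend smoothly on $h$. By \cite[Theorem 8.34]{GT} and the implicit function theorem, $\cN:C^{1,\alpha}\to C^\alpha$ is smooth near $0$.

The first variation $v$ of $u_h$ has constant Laplacian, zero mean, and boundary values $h$. The first variation of the contact angle is $h-\partial_rv$. Therefore
\begin{equation}\label{quad}
\|\cN(h)+\cL h\|_{C^\alpha}\le C\|h\|_{C^{1,\alpha}}^2,
\end{equation}
where $\cL$ multiplies spherical harmonics of degree $j\ge1$ by $\kappa(j-1)$, and constants by $\kappa(d+1)$.

Up to an operator that is bounded on $C^\alpha$, $\cL$ is $\kappa$ times the Dirichlet-to-Neumann map of the ball. The semigroup generated by that map is the Poisson integral. The maximal regularity theorem in H\"older spaces \cite[Section 4.3]{Lu} thus gives, on intervals of length at most $T+1$,
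\begin{equation}\label{mr}
\sup_t\|v\|_{C^{1,\alpha}}\le C_T\sup_t\|v_t+\cL v\|_{C^\alpha}\quad\text{if $v$ vanishes at the initial time.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{TB}]
On $[\frac14,T+1]$ put $v:=(t-\frac14)^2h$ and $S:=\sup_t\|v\|_{C^{1,\alpha}}<\infty$. Then
\[
v_t+\cL v=2(t-\tfrac14)h+(t-\tfrac14)^2(\cN(h)+\cL h).
\]
For the first term we use $\|h\|_\infty\le C_T\delta$ and the interpolation inequality
\[
\|h\|_{C^\alpha}\le C\|h\|_\infty^{1/(1+\alpha)}\|h\|_{C^{1,\alpha}}^{\alpha/(1+\alpha)}.
\]
For the second we use \eqref{rough} and \eqref{quad}. Since $2\alpha/(1+\alpha)\le1$, \eqref{mr} gives
\[
S\le C_T\delta^{1/(1+\alpha)}S^{\alpha/(1+\alpha)}+C_T\delta^{(1-\alpha)/2}S .
\]
For small $\delta$ this implies $S\le C_T\delta$. Hence
\begin{equation}\label{sharp}
\|h(\cdot,t)\|_{C^{1,\alpha}}\le C_T\delta\quad\text{for }t\in[1,T+1].
\end{equation}

By \eqref{quad}, \eqref{mr} and \eqref{sharp}, $h(T)$ differs from $e^{-(T-1)\cL}h(1)$ by at most $C_T\delta^2$. Also $\|h(1)\|_\infty\le C\delta$ by Lemma \ref{near}. The kernel of $\cL$ consists of the linear functions, and its other eigenvalues are at least $\kappa$. So there is $x_1\in B_{C\delta}$ with
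\[
|h(\theta,T)-x_1\cdot\theta|\le Ce^{-\kappa T}\delta+C_T\delta^2 .
\]
Fix $T$ large and then $\delta_0$ small. We obtain $B_{1-\delta/2}(x_1)\subset\Omega(T)\subset B_{1+\delta/2}(x_1)$.

Repeating the argument gives centers $x_j$ with $|x_{j+1}-x_j|\le C2^{-j}\delta$, such that $\Omega(jT)$ lies between the balls of radii $1\pm2^{-j}\delta$ about $x_j$. Let $x_\infty$ be their limit. Then $\Omega(jT)$ lies between the balls of radii $1\pm C2^{-j}\delta$ about $x_\infty$. Lemma \ref{near} and \eqref{sharp}, applied with this center from each time $jT$, complete the proof.
\end{proof}

\subsection{Star-shaped drops}

We use the following result of Feldman and Kim.

\begin{theorem}[\cite{FK}]\label{FK}
Let $F(s)=s^2-1$. There is $\rho_d>0$ such that, if $\Omega_0$ has $\rho$-reflection for some $\rho\le\rho_d$, then \eqref{P} has a viscosity solution on $[0,\infty)$ with $\Omega(0)=\Omega_0$. The sets $\Omega(t)$ have $\rho$-reflection and are uniformly star-shaped with respect to a ball. Modulo translations, $\Gamma(t)$ converges to the unit sphere in the Hausdorff distance.
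\end{theorem}

\begin{proof}[Proof of Corollary \ref{TC}]
For (i), note that \eqref{ann} holds at some late time after a translation. Then apply Theorem \ref{TB}.

For (ii), let $\gamma$ be small and $x_c:=-e_d/\cos\gamma$. Let $D$ be the interior of the convex hull of $B_1(x_c)$ and the origin. Then $D\subset\{\ell<0\}$, and the two sets agree in $B_{r_0}$ for $r_0:=\gamma/2$. For $\eps\le\gamma^2$, take any smooth uniformly convex domain with $D\subset\Omega_0\subset D+B_\eps$. It satisfies \eqref{init} with $R_0=3$. Moreover,
\[
B_1(x_c)\subset\Omega_0\subset B_R(x_c),\qquad \varrho:=\sqrt{R^2-1}\le C\gamma .
\]

We check that $\Omega_0$ has $2\varrho$-reflection about $x_c$. In this paragraph we place the origin at $x_c$. If $y\in\partial\Omega_0$ has outer normal $n$, then $y\cdot n\ge1$, so $|y-(y\cdot n)n|\le\varrho$. In particular, the radial function of $\Omega_0$ is $C\gamma$-close to $1$ in the Lipschitz norm. Let $|e|=1$ and $x\in\Omega_0$ with $x\cdot e>s\ge2\varrho$, and let $x^*$ be the mirror image of $x$ in $\{y\cdot e=s\}$. Suppose that $x^*\notin\Omega_0$. The segment from $x$ to $x^*$ leaves $\Omega_0$ at a point $y$ with $n\cdot e\le0$, so $x^*\cdot e\le y\cdot e\le\varrho$. Then
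\[
|x^*|^2=|x|^2-4s(s-x^*\cdot e)\le R^2-8\varrho^2<1,
\]
which is a contradiction.

So Theorem \ref{FK} applies, and each $\Omega(t)$ has $2\varrho$-reflection about $x_c$. If $x,y\in B_{r_0}$ and $\angle(x-y,e_d)\le\pi/4$, the hyperplane bisecting $x$ and $y$ stays at distance at least $\frac12$ from $x_c$, and $x_c$ lies on the same side as $y$. Hence \eqref{cone} holds with $\theta_0=\pi/4$.

Take $\gamma$ so small that the Lipschitz distance is below $\iota$, that $R-1\le\delta_0$, and that $\sqrt{R-1}<\iota$. By Theorem \ref{TB}, the solution is classical for $t\ge\iota$. Let $t_*$ and $\delta$ be given by Theorem \ref{TA}. They do not depend on $\eps$. Choose $t_2<\min\{t_*,\iota\}$, then $\eps<\delta t_2$, and put $t_1:=\eps/\delta$. Theorem \ref{TA}(ii) gives a corner at each time in $[t_1,t_2]$. Theorem \ref{TA}(i) excludes a classical solution on $[0,t_1]$.
\end{proof}

\end{document}
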